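# A telescoping proof of the De Bortoli–Durmus convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bortoli and Durmus proved a dimension-free, two-rate convergence bound for Euler schemes whose drift is contractive only at large distances. We prove it by writing down a distance that contracts in one step. The distance is their cost plus a finite sum of Gaussian error functions, and it contracts because the sum telescopes. The proof uses no return times, Harris-type theorem or Taylor expansion. It keeps their exponent and their full range of step sizes. We also deduce the diffusion bound without Girsanov's theorem, and prove their abstract drift–minorization theorem, with its original rate, by a short induction.

## 1. The theorem and its known proofs

Let $L,J\ge0$ and $m,R>0$. Suppose that $b:\mathbb R^d\to\mathbb R^d$ is $L$-Lipschitz and that

$$
\langle b(x)-b(y),x-y\rangle\le
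\begin{cases}J|x-y|^2&\text{for all }x,y,\\ -m|x-y|^2&\text{if }|x-y|\ge R.\end{cases}\tag{1}
$$

Let $P$ be the kernel of the Euler scheme $x\mapsto x+\gamma b(x)+\sqrt\gamma Z$, where $Z$ is standard Gaussian. Put

$$c(x,y)=\mathbf 1_{x\ne y}+|x-y|/R .$$

Let $W_c(\mu,\nu)$ be the infimum of $\mathbb E\,c(X,Y)$ over couplings of $\mu$ and $\nu$. It controls both total variation and $W_1$.

The main theorem of De Bortoli and Durmus [DD, Theorem 1] states that, for all $\gamma\le\bar\gamma$ and $k\ge0$,

$$
W_c(\delta_xP^k,\delta_yP^k)\le\lambda_*^{k\gamma/4}\big[D_1c(x,y)+D_2\mathbf 1_{x\ne y}\big]+E\rho_*^{k\gamma/4}\mathbf 1_{x\ne y}.\tag{2}
$$

Here $\lambda_*\le\rho_*<1$, and the constants are explicit and independent of $d,\gamma,x,y$. Their Theorem 13 allows any $\bar\gamma<2m/L^2$ and a projection onto a closed convex set. Their Theorems 3 and 21 treat the diffusion. For small steps and large $JR^2$, the time scale $1/\log(1/\rho_*)$ has exponential order $e^{JR^2/4}$, as in Eberle's continuous-time bound [E].

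Two methods of proof are known.

* **Return times.** The proof in [DD] establishes a minorization over many steps. It then introduces delayed return times, bounds their exponential moments and optimizes over the number of returns. A more direct proof along the same lines appears in [DEEGM], without sharp constants.
* **Taylor expansion of a concave distance.** Eberle and Majka [EM] obtain a one-step contraction, but lose a large factor in the exponent (see [DD, §2.1]). Huang, Majka and Wang [HMW] simplify the distance and treat general noise. They do not aim at the Gaussian rates of [DD].

I know of no proof other than that of [DD] giving (2) with this exponent.

**What is new.** The new ingredient is the explicit distance (8) and the telescoping argument in Step 3 below. They give a one-step contraction with no loss in the exponent, and both rates in (2) follow from a single inequality.

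The inputs in Steps 1 and 2 are known in substance, and we prove them in full. The coupling is from [LR, BDJ], and identity (4) is the reflection principle. Inequality (6) underlies the minorizations in [DM, DD], and (7) is the drift estimate of [DD]. Proving convergence by changing the metric follows [HM, E]. Summing iterates to turn a many-step estimate into a one-step estimate is the familiar device of adapted norms.

## 2. Statement

We use the general model of [DD]. Let $\mathsf X\subset\mathbb R^d$ be Borel, let $T:\mathsf X\to\mathbb R^d$ be measurable, and let $\Pi:\mathbb R^d\to\mathsf X$ be $1$-Lipschitz. For $0<\gamma\le\bar\gamma$, let $P$ be the kernel of

$$x\mapsto\Pi(Tx+\sqrt\gamma Z).$$

Write $r=|x-y|$ and $s=|Tx-Ty|$. Functions of $r$ are also regarded as functions of $(x,y)$. Assume that, for some $\kappa\ge0$ and $a,R>0$,

$$
s^2\le(1+\gamma\kappa)r^2\ \text{ always},\qquad s^2\le(1-2\gamma a)r^2\ \text{ if }r>R.\tag{H}
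$$

With $\Phi$ the standard normal distribution function, set

$$
A=a+\frac\kappa2,\qquad
\varepsilon=2\Phi\Big(-\tfrac12\sqrt{1+\kappa R^2}\Big),\qquad
\tau=\bar\gamma+\Big(1+\frac{\bar\gamma\kappa}2\Big)\frac{\log(1+\kappa R^2)}\kappa,
$$

$$
B=A\tau/\varepsilon,\qquad\lambda=e^{-a/2},\qquad\rho=\lambda^{1/(1+B)}.
$$

For $\kappa=0$, read $\tau=\bar\gamma+R^2$.

**Theorem A.** *Assume* (H). *There are a coupling kernel $K$ for $P$ and an explicit increasing concave function $f$ of $r$ such that*

$$c\le f\le c+B\mathbf 1_{x\ne y},\qquad Kf\le\rho^\gamma f .$$

*Moreover, for all $k\ge0$ and $x,y\in\mathsf X$,*

$$
W_c(\delta_xP^k,\delta_yP^k)\le K^kc(x,y)\le\lambda^{k\gamma/2}c(x,y)+B\rho^{(k-1)\gamma/2}\mathbf 1_{x\ne y}.\tag{3}
$$

**Theorem A contains (2).** Take $Tx=x+\gamma b(x)$ and any $\bar\gamma<2m/L^2$. Expanding $s^2$ and using (1) gives (H) with

$$\kappa=2J+\bar\gamma L^2,\qquad a=m-\bar\gamma L^2/2 .$$

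So (2) holds, with or without a projection, with

$$D_1=1,\qquad D_2=0,\qquad E=B\rho^{-\bar\gamma/2},\qquad\lambda_*=\lambda^2,\qquad\rho_*=\rho^2 .$$

## 3. Proof of Theorem A

Throughout, $\xi$ is a standard real Gaussian variable.

### Step 1. The coupling

Suppose $s>0$. Let $p,q$ be the densities of $N(Tx,\gamma I)$ and $N(Ty,\gamma I)$. Let $\sigma$ be the reflection in the hyperplane bisecting $Tx$ and $Ty$, so that $q=p\circ\sigma$.

Define the law of $(U,U')$ by placing mass $\min(p,q)(z)\,dz$ at $(z,z)$ and mass $(p-q)_+(z)\,dz$ at $(z,\sigma z)$. Its marginals are $p$ and $q$. If $s=0$, take $U=U'\sim N(Tx,\gamma I)$. Let $K((x,y),\cdot)$ be the law of $(\Pi U,\Pi U')$. This is a coupling kernel for $P$, and the diagonal is absorbing.

For $s>0$, let $D(z)$ be twice the signed distance from $z$ to the hyperplane, positive on the side of $Tx$. Then $|z-\sigma z|=|D(z)|$, $D\circ\sigma=-D$, and $\{p>q\}=\{D>0\}$. For every odd $\psi$ of at most linear growth, substituting $z\mapsto\sigma z$ in the term containing $q$ gives

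$$
\mathbb E\,\psi(|U-U'|)=\int_{D>0}\psi(D)(p-q)=\int_{\mathbb R^d}\psi(D)\,p=\mathbb E\,\psi(s+2\sqrt\gamma\,\xi).\tag{4}
$$

When $s=0$, both ends vanish. If $\psi$ is also nondecreasing, then, since $\Pi$ is $1$-Lipschitz,

$$K\psi\le\mathbb E\,\psi(s+2\sqrt\gamma\,\xi).\tag{5}$$

### Step 2. Two choices of $\psi$

Define $v_0=0$ and $v_{j+1}=(v_j+\gamma)/(1+\gamma\kappa)$. Let

$$h_j(u)=\mathbb E\,\operatorname{sgn}(u+2\sqrt{v_j}\,\xi).$$

Thus $h_0(r)=\mathbf 1_{r>0}$, and $h_j(r)=2\Phi\big(r/(2\sqrt{v_j})\big)-1$ for $j\ge1$. On $[0,\infty)$ each $h_j$ is concave and $0\le h_j\le h_0$. Variances of independent Gaussians add, so (5) and (H) give

$$Kh_j\le2\Phi\Big(\frac{s}{2\sqrt{v_j+\gamma}}\Big)-1\le h_{j+1}.\tag{6}$$

Next let $V=1+r/R$. Taking $\psi(u)=u$ in (5) gives

$$KV\le1+s/R\le(1-\gamma a/2)V+\gamma A\mathbf 1_{r\le R}.\tag{7}$$

For the second inequality, use (H) and $\sqrt{1+u}\le1+u/2$. If $r>R$, then $s\le r-\gamma ar$ and $V\le2r/R$. If $r\le R$, then $s\le r+\gamma\kappa R/2$ and $V\le2$.

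### Step 3. Telescoping

Let $n$ be the first index with $v_n\ge R^2/(1+\kappa R^2)$. Then $h_n(R)\le1-\varepsilon$, so

$$h_0-h_n\ge\varepsilon\mathbf 1_{0<r\le R}.$$

Also $\gamma n\le\tau$. Indeed, if $\kappa=0$ then $v_j=j\gamma$. Otherwise $v_j=(1-(1+\gamma\kappa)^{-j})/\kappa$, so $n=\lceil\log(1+\kappa R^2)/\log(1+\gamma\kappa)\rceil$, and we use $\log(1+u)\ge u/(1+u/2)$.

Define

$$\boxed{\,f=c+\frac{\gamma A}{\varepsilon}\,(h_0+h_1+\dots+h_{n-1})\,}\tag{8}$$

Then $f$ is increasing and concave, and $c\le f\le c+B\mathbf 1_{x\ne y}$. Off the diagonal, $Kc\le KV$ and $V=c$. Hence (6) and (7) give

$$
Kf\le f-\frac{\gamma a}2c+\gamma A\mathbf 1_{0<r\le R}-\frac{\gamma A}\varepsilon(h_0-h_n)\le f-\frac{\gamma a}2c.\tag{9}
$$

On the diagonal, all terms vanish.

### Step 4. The two rates

In (9), use first $c\ge f/(1+B)$. Then use instead $\gamma a/2\ge1-\lambda^\gamma$ and $c\ge f-B$. This gives, respectively,

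$$Kf\le\rho^\gamma f,\qquad K(f-B)\le\lambda^\gamma(f-B).$$

Therefore, for all $i,j\ge0$,

$$K^{i+j}c\le K^iK^jf\le\rho^{\gamma j}K^if\le\rho^{\gamma j}(\lambda^{\gamma i}c+B).$$

Take $i=\lceil k/2\rceil$ and $j=\lfloor k/2\rfloor$. Since $K^kc=0$ on the diagonal, (3) follows. ∎

This completes the proof of the main theorem. The remaining sections compare constants and treat the continuous and abstract versions.

## 4. Comparison of the rates

**Fast rate.** The value of $\lambda_*$ in [DD] is $\lambda$. Ours is $\lambda^2$.

**Slow rate.** The Gaussian tail bound $\Phi(-z)\ge z\Phi'(z)/(1+z^2)$ gives

$$
\frac1{\log(1/\rho_*)}=\frac{1+B}a\le\frac1a\Big(1+4A\tau\sqrt{1+\kappa R^2}\;e^{\kappa R^2/8}\Big).
$$

The exponent $\kappa R^2/8=JR^2/4+\bar\gamma L^2R^2/8$ is at most the one stated in [DD, §2.1], for every admissible $\bar\gamma$.

If $T$ is $1$-Lipschitz, as in the cocoercive case of [DD], we may take $\kappa=0$. The time scale is then

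$$\frac1a+\frac{R^2+\bar\gamma}{2\Phi(-1/2)}.$$

As $\bar\gamma\to0$, this has the order $\max(1/m,R^2)$ found in [E, EM, DD].

**Prefactor.** For $\bar\gamma\le1$, the nonconvex estimate displayed after Theorem 13 of [DD] bounds their time scale by $N/(a\Phi(-z))$, where $z\ge z_0:=R\sqrt\kappa/2$ and

$$N=1+\log2+\log\big(1+2(1+R^2)A\big)+2(1+R^2)a .$$

Ours is smaller whenever also $\bar\gamma\kappa\le2$. To see this, change variables to write

$$\varepsilon=2e^{-1/8}\int_{z_0}^\infty\frac{w}{\sqrt{w^2+1/4}}\,\Phi'(w)\,dw .$$

Thus $\varepsilon/\Phi(-z_0)$ increases with $z_0$, and is at least $4\Phi(-1/2)>1$. Consequently

$$(1+B)\Phi(-z_0)\le\tfrac12+A\tau\le\tfrac32+a+2aR^2+\log(1+\kappa R^2)<N .$$

The general rate formula of [DD] has a free block length, and I do not claim that Theorem A improves it for every choice of parameters. Section 6 recovers that formula in all cases.

## 5. Diffusions

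**Corollary B.** *Let $b$ be locally Lipschitz and satisfy* (1). *Let $X^x$ solve $dX_t=b(X_t)\,dt+d\beta_t$ from $x$, where $\beta$ is a Brownian motion. Define $\lambda,\rho,B$ with $\bar\gamma=0$, $\kappa=2J$ and $a=m$. Then, for $t\ge0$,*

$$W_c\big(\operatorname{Law}X_t^x,\operatorname{Law}X_t^y\big)\le\lambda^{t/2}c(x,y)+B\rho^{t/2}\mathbf 1_{x\ne y}.$$

The growth condition on $b$ in [DD, Theorem 21] is not needed.

*Proof.* Since $\langle x,b(x)\rangle\le J|x|^2+|b(0)||x|$, the standard non-explosion criterion gives a unique global solution. Fix $t>0$. Let $L_N$ be a Lipschitz constant for $b$ on the closed ball of radius $N\ge\max(|x|,|y|)$. Run the Euler scheme projected onto this ball, with step $\gamma=t/k$ and the increments of $\beta$.

Let $e_j$ be the distance from its $j$-th iterate to $X_{j\gamma}$. Let $\omega$ be the modulus of continuity of $X$ on $[0,t]$. On the event that $X$ stays in the ball until time $t$, the projection fixes $X$, so

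$$e_{j+1}\le(1+\gamma L_N)e_j+\gamma L_N\omega(\gamma).$$

On that event, $e_k\le e^{L_Nt}\omega(t/k)\to0$ as $k\to\infty$. The probability of the event tends to $1$ as $N\to\infty$.

We can therefore choose $k_N\to\infty$ so that $L_N^2/k_N\to0$ and the endpoints of the schemes started at $x$ and $y$ converge in probability to $X_t^x$ and $X_t^y$.

Apply Theorem A on the ball with $\bar\gamma=\gamma=t/k_N$. Its constants converge to those in the statement. The couplings are tight because their marginals converge, and any weak limit point couples the two diffusion laws. Since $c$ is nonnegative and lower semicontinuous, (3) passes to the limit. ∎

## 6. The abstract theorem with its original constants

In [DD], the bound (2) is deduced from an abstract result, their Theorem 8, which they also apply to other Lyapunov functions. It too can be proved without return times. We use Hölder interpolation, as in [HMS, QH], inside an induction that takes one step outside the small set and $n$ steps inside it. The notation of this section is independent of the constants of Section 2.

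**Proposition C.** *Let $K$ be a Markov kernel on $\mathsf X^2$ with absorbing diagonal, and write $\chi=\mathbf 1_{x\ne y}$. Let $V:\mathsf X^2\to[1,\infty)$ be measurable and bounded on a measurable set $C$. Suppose that, for some $\lambda,\varepsilon\in(0,1)$, $A\ge0$, $\gamma>0$ and $n\ge1$,*

$$KV\le\lambda^\gamma V+\gamma A\mathbf 1_C,\qquad K^n\chi\le1-\varepsilon\ \text{ on }C .$$

*For any $\tau\ge\gamma n$, put*

$$G=A\tau\lambda^{-\tau},\qquad M=\sup_CV+G,\qquad\theta=\frac{\log(1-\varepsilon)}{\log(1-\varepsilon)-\log M},\qquad\rho=\lambda^\theta .$$

*Write $C_\mu=4A/\big(3\mu^\gamma\log(1/\mu)\big)$. Then, for all $k\ge0$,*

$$K^k(V\chi)\le\Big[(1+C_\lambda)\lambda^{k\gamma/4}(V+G)+C_\rho\,\rho^{k\gamma/4}\Big]\chi .$$

*Proof.* Since $K^kV\ge1$ for all $k$, the drift condition forces $A>0$ and $C\ne\emptyset$. So $\theta\in(0,1)$, and by its definition $M^\theta(1-\varepsilon)^{1-\theta}=1$. With $S=V+G$, iterating the drift condition gives

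$$1\le K^nV\le\lambda^{\gamma n}V+\gamma nA\le\lambda^{\gamma n}S.\tag{10}$$

Let $p_k=K^k\chi\le\chi$. We claim that

$$p_k\le\rho^{\gamma(k-n)}V^\theta\chi.\tag{11}$$

This is trivial for $k\le n$ and on the diagonal. Let $k>n$, assume (11) for smaller indices, and consider a point off the diagonal. Outside $C$, Jensen's inequality gives

$$p_k=Kp_{k-1}\le\rho^{\gamma(k-1-n)}(KV)^\theta\le\rho^{\gamma(k-n)}V^\theta .$$

Inside $C$, Hölder's inequality and (10) give

$$
p_k=K^np_{k-n}\le\rho^{\gamma(k-2n)}(K^nV)^\theta(K^n\chi)^{1-\theta}\le\rho^{\gamma(k-n)}M^\theta(1-\varepsilon)^{1-\theta}=\rho^{\gamma(k-n)} .
$$

This proves (11).

By (10), $\lambda^{-\gamma n}\le S$, so $p_k\le(\lambda^{\gamma k}S^2)^\theta$. Using $p_k\le\sqrt{p_k}$ and $u^\theta\le1+u$, we obtain

$$p_k\le\rho^{\gamma k/4}(\lambda^{\gamma k/4}S)^\theta\le\rho^{\gamma k/4}+\lambda^{\gamma k/4}S.\tag{12}$$

Iterating $K(V\chi)\le\lambda^\gamma V\chi+\gamma A\chi$ gives

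$$K^k(V\chi)\le\lambda^{\gamma k}V\chi+\gamma A\sum_{j<k}\lambda^{\gamma(k-1-j)}p_j .$$

Insert (12). The result follows because, for $\mu\in\{\lambda,\rho\}$, we have $\lambda\le\mu$ and hence

$$
\gamma A\sum_{j<k}\lambda^{\gamma(k-1-j)}\mu^{\gamma j/4}\le\gamma A\mu^{\gamma k/4-\gamma}\sum_{i\ge1}\mu^{3\gamma i/4}\le C_\mu\,\mu^{\gamma k/4}.\qquad∎
$$

Taking $n=\ell\lceil1/\gamma\rceil$ and $\tau=(1+\bar\gamma)\ell$ gives [DD, Theorem 8] with the same two rates. Its numerical factors $4$ and $8$ are both replaced by $4/3$. Its supplementary rate estimate for $\bar\gamma\le1$ follows from $1/\theta\le(1+\log M)/\varepsilon$ and $M\le(1+2A\ell)\lambda^{-2\ell}\sup_CV$.

For the projected Euler scheme, Step 2 supplies both hypotheses. Inequality (7) is the drift condition with $C=\{r\le R\}$. Iterating (6), where we may use $\kappa=2J+\gamma L^2$ (or $\kappa=0$ if $T$ is $1$-Lipschitz), gives

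$$K^n\chi\le1-2\Phi\big(-r/(2\sqrt{v_n})\big),\qquad v_n=\gamma\sum_{i=1}^n(1+\gamma\kappa)^{-i}.$$

Here $v_n$ is the quantity $\Xi_n$ of [DD]. Thus the exact constants of [DD, Theorem 13] also follow, for every block length $\ell$ and every admissible step size.
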